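\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\nopagebreak\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Sint}{S_{\rm int}}
\newcommand{\xH}{x_{\rm H}}
\newcommand{\txH}{\tilde x_{\rm H}}
\newcommand{\qs}{q_{\rm s}}

\numberwithin{equation}{section}

\begin{document}

\title{Tightness of voter model interfaces\\ by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Consider a voter model on the integers with long-range infections and
symmetric long-range swaps, in which a half-line of zeroes initially faces a
half-line of ones. Extending work of Cox and Durrett and of Belhaouari,
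Mountford, and Valle, Sturm and Swart showed that this process is positively
recurrent modulo translations when the rates are irreducible and have a finite
second moment. We give a direct and elementary proof of their theorem. A first
moment estimate and the pigeonhole principle show that, with probability
bounded away from zero, the configuration is a step function along some
sublattice and can be turned into a step function on the whole lattice by a
bounded number of infections.
\end{abstract}

\section{Introduction and main result}

Let $q,p:\Z\to[0,\infty)$ be summable, with $p(i)=p(-i)$ for all $i$. The
\emph{swapping voter model} with these rates is the Markov process
$X=(X_t)_{t\geq0}$ in $\{0,1\}^\Z$ whose formal generator is
\begin{equation}\label{gen}
\begin{split}
Gf(x):={}&\sum_{ij}q(i-j)1_{\{x(i)\neq x(j)\}}\{f(x^{\{i\}})-f(x)\}\\
&+\tfrac12\sum_{ij}p(i-j)1_{\{x(i)\neq x(j)\}}\{f(x^{\{i,j\}})-f(x)\},
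\end{split}
\end{equation}
where $x^\Delta$ is the configuration that differs from $x$ exactly on
$\Delta$. In words, site $i$ copies the type of site $j$ at rate $q(i-j)$ (an
\emph{infection}), and the two sites exchange types at rate $p(i-j)$ (a
\emph{swap}). We refer to \cite{Lig85} for the construction. Put
$\qs(i):=\frac12(q(i)+q(-i))$. The function $\qs+p$ is called
\emph{irreducible} if every integer is a finite sum of elements of its
support.

We are interested in the countable set of interface states
\begin{equation}
\Sint:=\big\{x\in\{0,1\}^\Z:x(i)=\xH(i)\mbox{ for all but finitely many }i\big\},
\end{equation}
where $\xH(i):=1_{\{i\geq0\}}$ is the Heaviside state. When
$\sum_i|i|(q(i)+p(i))<\infty$, the process started in $\Sint$ is a
nonexplosive Markov chain on this set. (Take a finite interval with only
zeroes to its left and only ones to its right, and enlarge it whenever a site
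outside it changes. Enlargements occur at a bounded rate, and between them the
chain moves in a finite set.)

Write $\tilde x$ for the class of all translates of $x$. Then
$\tilde X=(\tilde X_t)_{t\geq0}$ is a Markov chain as well. If $q(i)>0$ for
some $i\neq0$, then every state leads to $\txH$ (see Lemma~\ref{L:repair}
below), so the states accessible from $\txH$ form a closed irreducible class.
In the terminology of \cite{CD95,SS08b}, $X$ exhibits \emph{interface
tightness} if this class is positively recurrent.

For $p=0$, interface tightness was established by Cox and Durrett \cite{CD95}
under a third moment condition. Belhaouari, Mountford, and Valle \cite{BMV07}
lowered this to a second moment and proved that no moment of smaller order is
enough. Sturm and Swart \cite{SS08b} found a much shorter argument, which also
allows swaps. The purpose of this note is to give a simpler proof of their
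result, under the same hypotheses.

\begin{theorem}{\bf(Interface tightness \cite[Theorem~1]{SS08b})}\label{T:main}
Suppose that $\qs+p$ is irreducible, that $q(i)>0$ for at least one $i\neq0$,
and that $\sum_i|i|^2(q(i)+p(i))<\infty$. Then interface tightness holds for
$X$.
\end{theorem}

The symmetric nearest-neighbor case goes back to \cite{BFMP01}. Sun, Swart,
and Yu \cite{SSY19} have carried the method of \cite{SS08b} over to biased
voter models, which our argument does not cover.

\section{Proof of Theorem~\ref{T:main}}

The earlier proofs for long-range models control inversions, that is, pairs of
sites with a one to the left of a zero. In \cite{CD95,BMV07} this requires
fine estimates on the probability that two random walks have changed order by
time $t$ without meeting. In \cite{SS08b,SSY19} it is done by a generator
calculation, a truncation argument, and a proof by contradiction. The last of
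these rests on an `interface growth' result, which \cite{SS08b} derives from
an induction on the number of boundaries carried out in \cite{SS08a}.

We use none of these steps. Instead we bound $\P[\tilde X_t=\txH]$ from below
directly, using only the expectations of the numbers of boundaries
\begin{equation}
I_n(x):=|\{i\in\Z:x(i)\neq x(i+n)\}|\qquad(x\in\Sint,\ n\geq1),
\end{equation}
which also appear in \cite{SS08b}. Define the number of \emph{defects} of
$x\in\Sint$ by
\begin{equation}
\rho(x):=\min_{j\in\Z}|\{i\in\Z:x(i)\neq\xH(i-j)\}|.
\end{equation}
The simplification comes from the following deterministic observation, which,
as far as we know, has not been used for this problem before.

\begin{lemma}{\bf(Few boundaries imply few defects)}\label{L:pigeon}
If $x\in\Sint$ and $n\geq1$ satisfy $I_n(x)<3n$, then $\rho(x)\leq nI_1(x)$.
\end{lemma}

The defects may lie arbitrarily far from each other, but this does not make
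them harder to remove. Let $\P^x$ denote the law of the process started in
$x$. From now on, the hypotheses of Theorem~\ref{T:main} are in force.

\begin{lemma}{\bf(Removal of defects)}\label{L:repair}
For each integer $K\geq0$ there is an $\eps_K>0$ such that
$\P^x[\tilde X_1=\txH]\geq\eps_K$ for all $x\in\Sint$ with $\rho(x)\leq K$.
\end{lemma}

Finally, we need to know that for large $n$, the mean of $I_n(X_t)$ never
grows much beyond its initial value $I_n(\xH)=n$. Only here is the second
moment used.

\begin{proposition}{\bf(Expected number of boundaries)}\label{P:mean}
Let $X_0=\xH$ and set $u(n):=\sup_{t\geq0}\E[I_n(X_t)]$. Then $u(n)<\infty$
for all $n\geq1$, and $u(n)/n\to1$ as $n\to\infty$.
\end{proposition}

Theorem~\ref{T:main} follows at once. Let $X_0=\xH$, fix $n$ with
$u(n)\leq2n$, and fix an integer $K\geq6n\,u(1)$. By Lemma~\ref{L:pigeon} and
Markov's inequality, for all $t\geq0$,
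\begin{equation}
\P[\rho(X_t)>K]\leq\P[I_n(X_t)\geq3n]+\P[I_1(X_t)>6u(1)]
\leq\tfrac23+\tfrac16=\tfrac56.
\end{equation}
Lemma~\ref{L:repair} and the Markov property now give
\begin{equation}\label{lower}
\P[\tilde X_{t+1}=\txH]\geq\eps_K/6\qquad(t\geq0).
\end{equation}
If an irreducible chain is not positively recurrent, then the fraction of time
it spends in any given state tends to zero a.s.\
\cite[Theorem~3.8.1]{Nor97}, and hence in expectation. Thus (\ref{lower})
implies positive recurrence.\qed

\section{Proof of Lemmas~\ref{L:pigeon} and \ref{L:repair}, and
Proposition~\ref{P:mean}}

{\bf Proof of Lemma~\ref{L:pigeon}} As in \cite{SS08b}, we split $\Z$ into its
$n$ residue classes modulo $n$. Along each class, $x$ begins with zeroes and
ends with ones, so it changes value an odd number of times. These $n$ odd
numbers add up to $I_n(x)<3n$, so one of them equals $1$. After translating
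$x$, we may therefore assume that $x=\xH$ on $n\Z$.

On each block $\{jn,\ldots,jn+n-1\}$ with $j\in\Z$, the function $\xH$ is
constant and agrees with $x$ at the left endpoint. Hence $x$ can differ from
$\xH$ only in blocks on which $x$ is not constant. There are at most $I_1(x)$
such blocks, each with $n$ sites.\qed

\noindent
{\bf Proof of Lemma~\ref{L:repair}} We correct the defects from left to right;
similar sequences of infections are used in \cite{SS08b,SSY19}. Fix $k\neq0$
with $q(k)>0$. Reflecting space and interchanging the two types if necessary,
we may take $k>0$. After a translation, $x$ differs from $\xH$ in at most $K$
sites. So $x$ is identically one on at least one of the $K+1$ blocks
$\{jk,\ldots,jk+k-1\}$ with $0\leq j\leq K$. Fix such a block and put
$y(i):=\xH(i-jk)$. Then $x$ and $y$ differ at sites $i_1<\cdots<i_d$, where
$d\leq D:=(k+1)K$. None of these sites lies in the chosen block, so
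$y(i_a-k)=y(i_a)$ for $1\leq a\leq d$.

Let $x_a:=x^{\{i_1,\ldots,i_a\}}$, so that $x_0=x$ and $x_d=y$. Since
$x_{a-1}$ agrees with $y$ to the left of $i_a$,
\begin{equation}
x_{a-1}(i_a-k)=y(i_a-k)=y(i_a)\neq x_{a-1}(i_a).
\end{equation}
The jump from $x_{a-1}$ to $x_a$ thus has rate at least $q(k)$. Changing one
site changes $I_n$ by at most two, so $I_n(x_a)\leq n+2D$, and the total jump
rate out of $x_a$ is
\begin{equation}
\sum_{n\geq1}\big(2\qs(n)+p(n)\big)I_n(x_a)
\leq\sum_{n\geq1}\big(2\qs(n)+p(n)\big)(n+2D)=:\lambda<\infty.
\end{equation}
Therefore, with probability at least $e^{-\lambda}q(k)^d/d!$, the jumps of $X$
during $[0,1]$ are exactly $x_0\to\cdots\to x_d$. Let $\eps_K$ be the minimum
of this bound over $0\leq d\leq D$.\qed

\noindent
{\bf Proof of Proposition~\ref{P:mean}} We use duality, as in \cite{CD95}, and
then combine a Green function bound with dominated convergence. The same
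combination is used in \cite[Section~2]{BMV07} to estimate the mean overshoot
of a random walk.

Construct $X$ from independent Poisson processes of infections and swaps, with
rate $q(i-j)$ for each ordered pair and rate $p(i-j)$ for each unordered pair
of distinct sites, respectively. Fix $t$, follow the type of site $i$ at time
$t$ backwards through these events, and let $\xi^i_s$ be its position at time
$t-s$. Then $X_t(i)=\xH(\xi^i_t)$, so by translation invariance
\begin{equation}\label{dual}
\E[I_n(X_t)]=\sum_i\P\big[\xH(i+\xi^0_t)\neq\xH(i+\xi^n_t)\big]
=\E\big[|\xi^n_t-\xi^0_t|\big].
\end{equation}
Each path $\xi^i$ jumps by $-k$ at rate $q(k)+p(k)$, and paths that meet stay
together. While nonzero, the difference $\xi^n-\xi^0$ therefore jumps by $k$
at rate
\begin{equation}
r(k):=2\big(\qs(k)+p(k)\big)=r(-k),
\end{equation}
with one exception: a swap between the two current positions changes the sign
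of the difference instead of sending it to zero. It follows that
$|\xi^n-\xi^0|$ evolves as a Markov chain $Z$ on $\{0,1,2,\ldots\}$ that is
started in $n$, is absorbed in $0$, and has jump rates
\begin{equation}\label{rates}
c(m,l):=r(l-m)+r(l+m),\qquad c(m,0):=r(m)-2p(m)=2\qs(m)
\end{equation}
for distinct $m,l\geq1$. We set $c(m,m):=0$. Observe that $c(m,l)=c(l,m)$ for
$m,l\geq1$.

Pairing the jumps by $k$ and $-k$, we find that the drift of $Z$ at $m\geq1$
is
\begin{equation}
\begin{split}
b(m):=\sum_{l\geq0}c(m,l)(l-m)
&=\sum_{k\in\Z}r(k)\big(|m+k|-m\big)+2mp(m)\\
&=2\sum_{k>m}(k-m)r(k)+2mp(m).
\end{split}
\end{equation}
This is nonnegative, and the second moment condition makes it summable:
\begin{equation}\label{bsum}
\sum_{m\geq1}b(m)=\sum_{k\geq1}\big(k(k-1)r(k)+2kp(k)\big)<\infty.
\end{equation}
Since $\sum_lc(m,l)|l-m|\leq\sum_kr(k)|k|<\infty$ uniformly in $m$, Dynkin's
formula applies to the identity function. With (\ref{dual}), it yields
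$\E[I_n(X_t)]=n+\sum_{m\geq1}b(m)\int_0^t\P^n[Z_s=m]\,\di s$, where $\P^n$ is
the law of $Z$ started in $n$. Taking the supremum over $t$, we obtain
\begin{equation}\label{uform}
u(n)=n+\sum_{m\geq1}g(n,m)b(m),\qquad\mbox{where}\quad
g(n,m):=\int_0^\infty\P^n[Z_s=m]\,\di s.
\end{equation}
We claim that there is a constant $C<\infty$ such that
\begin{equation}\label{green}
g(n,m)\leq C\min\{n,m\}\qquad(n,m\geq1).
\end{equation}
Given this, (\ref{uform}) shows that
\begin{equation}
0\leq\frac{u(n)}{n}-1\leq C\sum_{m\geq1}\min\Big\{1,\frac mn\Big\}\,b(m).
\end{equation}
By (\ref{bsum}), the right-hand side is finite, and by dominated convergence
it tends to zero as $n\to\infty$, which proves the proposition.

The claim (\ref{green}) is an instance of the familiar fact that an effective
resistance is at most the resistance of a single path (see
\cite[Chapter~2]{LP16}). We give the details. By irreducibility,
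$1=k_1+\cdots+k_J$ for nonzero integers $k_j$ with $r(k_j)>0$. As in
\cite{SS08b}, we arrange these in decreasing order, so that all partial sums
are positive. For each $a\geq1$, they then define a path of $J$ steps between
$a$ and $a+1$ that stays in $\{1,2,\ldots\}$. Fix $k\geq1$ with $\qs(k)>0$. Go
from $m$ to $k$ along such paths, jump from $k$ to $0$, and erase any loops.
The result is a self-avoiding path from $m$ to $0$ with at most
$J|m-k|+1\leq Jkm$ steps. By (\ref{rates}), each step has rate at least
\begin{equation}
\delta:=\min\{r(k_1),\ldots,r(k_J),2\qs(k)\}>0.
\end{equation}

For $L\geq\max\{n,m\}$, let $g_L$ be the Green function of $Z$ killed upon
leaving $\{1,\ldots,L\}$. It is finite because every state leads to $0$. The
function $h:=g_L(\,\cdot\,,m)$, extended by zero outside $\{1,\ldots,L\}$,
solves
\begin{equation}\label{poisson}
\sum_{l\geq0}c(a,l)\big(h(a)-h(l)\big)=1_{\{a=m\}}\qquad(1\leq a\leq L).
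\end{equation}
Multiplying by $h(a)$, summing over $a$, and using the symmetry of $c$, we get
\begin{equation}
h(m)=\sum_{a>l\geq0}c(a,l)\big(h(a)-h(l)\big)^2\geq\frac{\delta}{Jkm}\,h(m)^2.
\end{equation}
For the inequality, we kept only the steps of our path and applied
Cauchy--Schwarz, using $h(0)=0$. Thus $g_L(m,m)\leq Cm$ with $C:=Jk/\delta$,
and the strong Markov property gives $g_L(n,m)\leq g_L(m,m)\leq Cm$. By
(\ref{poisson}), $g_L$ is the inverse of a symmetric matrix, so also
$g_L(n,m)=g_L(m,n)\leq Cn$. Since $g_L\uparrow g$ as $L\to\infty$, this proves
(\ref{green}).\qed

\end{document}
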